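# Spin glasses on heavy-tailed configuration models at criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behavior of the Ising spin glass on a percolated configuration model with power-law exponent $\tau\in(3,4)$. Up to slowly varying factors, the critical window has width $n^{-(\tau-3)/(\tau-1)}$, and inside it the overlap of two replicas has order $n^{(\tau-2)/(\tau-1)}$. We prove that the Gibbs measure of the high-degree vertices and the rescaled overlap converge jointly. The limit is a new random measure on $\{\pm1\}^{\mathbb N}$, which we construct by a convergent renormalization. It depends only on the rescaled largest degrees and on the position in the window. At the upper end of the window, the overlap grows, in an averaged sense, with the exponent $1/(\tau-3)$ predicted by the replica method. The same results hold for the planted model, that is, for censored community detection at the Kesten–Stigum threshold.

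## 1. Introduction

The critical component sizes of many random graphs with light-tailed degrees have the scaling limit that Aldous [1] found for the Erdős–Rényi graph. Degree exponents $\tau\in(3,4)$ lead to other universality classes. This was shown by Bhamidi, van der Hofstad and van Leeuwaarden [3] for rank-one graphs, and by Dhara, van der Hofstad, van Leeuwaarden and Sen [7] for the configuration model. Their limits belong to the family of Aldous and Limic [2], and are indexed by the sequence $\boldsymbol\theta\in\ell^3\setminus\ell^2$ of rescaled hub degrees.

These results concern percolation, and their proofs explore one cluster at a time. Physicists expect the hubs to govern interacting systems as well, including frustrated ones, where there are no clusters to explore. For the Ising spin glass on a scale-free network with $\tau\in(3,4)$, Kim, Rodgers, Kahng and Kim [14] predicted an order-parameter exponent $1/(\tau-3)$. Simulations appear in [13].

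Even on the complete graph, the critical spin glass was understood only recently. Talagrand [19, Section 11.7] conjectured the order of the overlap in the critical Sherrington–Kirkpatrick (SK) model. Du and Huang [9, 10] found the free-energy fluctuations and the limit law of the overlap by a comparison with the spherical model; see also [6]. On sparse graphs, Guerra and Toninelli [12] treated the high-temperature phase of the Viana–Bray model [20], and Prodromidis and Sly [17] treated the critical ferromagnet with light-tailed degrees. We know of no earlier critical scaling limit for a spin glass on a heavy-tailed graph.

**Our main contribution.** For the spin glass on a percolated heavy-tailed configuration model, we prove the following.

1. The critical window and the overlap have the scales found in [7] for the percolation window and the component sizes. In particular, the model lies outside the SK universality class.
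2. The Gibbs measure of the hubs and the law of the overlap have a joint scaling limit at every point of the window. The limit does not depend on the law of the couplings.
3. The limiting overlap has a bounded density. It becomes Gaussian at the lower end of the window, and grows with exponent $1/(\tau-3)$ at the upper end.
4. All of this also holds for the planted model.

### 1.1 The model

Let $d_1\ge\dots\ge d_n\ge1$ have even sum $\ell_n$. Give vertex $v$ exactly $d_v$ half-edges, pair the half-edges uniformly, and keep each edge independently with probability $p_n$. The resulting multigraph is $\mathrm{CM}_n(\boldsymbol d,p_n)$.

Let $(J_e)$ be i.i.d. copies of a symmetric random variable $J\not\equiv0$ with $\mathbb E e^{c|J|}<\infty$ for all $c$. For $\beta>0$, put $t_e=\tanh(\beta J_e)$, $\varrho_k=\mathbb E[t_e^k]$ and $\varrho=\varrho_2$. The Gibbs measure on $\{\pm1\}^n$ is proportional to $\exp(\beta\sum_{e=uv}J_e\sigma_u\sigma_v)$. We normalize its partition function as
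$$Z=2^{-n}\sum_\sigma\prod_{e=uv}(1+t_e\sigma_u\sigma_v),$$
where loops are always left out of the product. Given the graph, $Z$ has mean one.

We consider the disorder under the law $Z^m\,d\mathbb P$, with $m\in\{0,1\}$. The case $m=0$ is the *spin glass*. The case $m=1$ is the *planted model*: a uniform configuration $\sigma^*$ is drawn, the law of $t_{uv}$ is tilted by $1+t\sigma^*_u\sigma^*_v$, and the Gibbs measure is the posterior law of $\sigma^*$. The graph has the same law in both cases.

### 1.2 Definitions and notation

*Replicas* $\sigma^1,\sigma^2,\dots$ are independent samples from a Gibbs measure, and $\langle\cdot\rangle$ is the average over them. In every system below,
$$\mathbf E[f]=\mathbb E\big[Z^m\langle f\rangle\big],$$
and $\mathbf P$ is the corresponding probability. For a finite set $S$ of replica indices, write $\sigma_v^S=\prod_{l\in S}\sigma_v^l$. We abbreviate $\{1,2\}$ to $12$.

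For non-negative weights $\boldsymbol w=(w_i)$, put
$$W_K=\sum_{i\le K}w_i,\qquad V_K=\sum_{i\le K}w_i^2,\qquad h^{(K)}_S=\sum_{i\le K}w_i\sigma_i^S .$$
A finite or infinite sequence $\boldsymbol w$ is *$(\gamma,A)$-regular* if, for all $K\ge0$ up to its length,
$$\sum_{i>K}w_i^3\le A(K+1)^{-\gamma},\qquad V_K\ge K^\gamma-A. \tag{1.1}$$
This is a quantitative form of $\boldsymbol w\in\ell^3\setminus\ell^2$. We may and do take $0<\gamma\le1/20$ and $A\ge1$.

Let $\lambda\in\mathbb R$, and let $M$ be such that $\Lambda:=V_M-\lambda>0$. The *hub model* is the Gibbs measure $\mathcal G_M$ on $\{\pm1\}^M$ with
$$H(\sigma)=\frac1{\sqrt{2\Lambda}}\sum_{i,i'\le M}g_{ii'}\sqrt{w_iw_{i'}}\,\sigma_i\sigma_{i'},\qquad Z=2^{-M}\sum_\sigma e^{H(\sigma)-\mathbb E H(\sigma)^2/2},$$
where the $g_{ii'}$ are independent standard Gaussians. When $M$ is fixed, we write $h_S=h_S^{(M)}$ and $u_S=h_S/\Lambda$. An omitted subscript means $S=12$. The covariance of $H$ is $h^2/(2\Lambda)$. We extend $\mathcal G_M$ to $\{\pm1\}^{\mathbb N}$ by independent uniform signs.

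### 1.3 Main results

Our first result constructs the limit.

**Theorem 1.** *Let $\boldsymbol w$ be an infinite regular sequence, $\lambda\in\mathbb R$ and $m\in\{0,1\}$. As $M\to\infty$, $\mathcal G_M$ converges in distribution to a random probability measure $\mathcal G=\mathcal G^{\boldsymbol w,\lambda,m}$ on $\{\pm1\}^{\mathbb N}$. For replicas from $\mathcal G$ and $l\ne l'$, the limit*
$$Q_{ll'}=\lim_{K\to\infty}\frac1{V_K}\sum_{i\le K}w_i\sigma_i^l\sigma_i^{l'}$$
*exists in probability.*

Fix $\tau\in(3,4)$ and a slowly varying function $\mathcal L$. With $\alpha=1/(\tau-1)$, the scales of [7] are
$$a_n=n^\alpha\mathcal L(n),\qquad b_n=n/a_n,\qquad c_n=n/a_n^2 .$$
Let $\nu_n=\ell_n^{-1}\sum_vd_v(d_v-1)$. We allow $\beta=\beta_n$, and hence $\varrho$, to depend on $n$.

**Assumption 1.**

1. (*Hubs*) $d_i/a_n\to\theta_i$ for each $i$.
2. (*Moments*) $\ell_n/n\to\mu<\infty$ and $\nu_n\to\nu\in(1,\infty)$.
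3. (*Regularity*) There are $\gamma,A>0$, independent of $n$, such that $(d_i/a_n)_{i\le n}$ satisfies the first bound of (1.1) for all $K$, and the second for $K\le n^\gamma$.
4. (*Critical window*) $\beta_n\to\beta\in(0,\infty)$, $p_n\to p\in(0,1)$, and for some $\lambda\in\mathbb R$,
$$p_n\,\nu_n\,\mathbb E\tanh^2(\beta_nJ)=1+\lambda c_n^{-1}+o(c_n^{-1}).$$

**Theorem 2.** *Suppose that Assumption 1 holds, and let $m\in\{0,1\}$. Put $\boldsymbol w=\boldsymbol\theta/\sqrt{\mu\nu}$ and*
$$R_{ll'}=\sqrt{\nu/\mu}\;b_n^{-1}\sum_{v\le n}\sigma_v^l\sigma_v^{l'} .$$
*Under $\mathbf P$, in the sense of finite-dimensional distributions,*
$$\big((\sigma_i^l)_{i,l},\,(R_{ll'})_{l<l'}\big)\xrightarrow{d}\big((\sigma_i^l)_{i,l},\,(Q_{ll'})_{l<l'}\big),$$
*where the replicas on the right are sampled from $\mathcal G^{\boldsymbol w,\lambda,m}$. Consequently, the Gibbs measure and the Gibbs law of $R_{12}$ converge jointly in distribution, as random measures.*

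**Theorem 3.** *In the setting of Theorem 1, let $Q=Q_{12}$.*

- *(a) The law of $Q$ has a bounded density. The measure $\mathcal G$ has the uniform measure as its mean, and is almost surely singular to it. Different values of $\lambda$ give different laws of $\mathcal G$.*
- *(b) As $\lambda\to-\infty$, $\sqrt{|\lambda|}\,Q\xrightarrow{d}N(0,1)$.*
- *(c) If $w_i\asymp i^{-\alpha}$, and $\mathbf E_x$ refers to $\mathcal G^{\boldsymbol w,x,m}$, then*
$$\frac1\lambda\int_0^\lambda\mathbf E_x[Q^2]\,dx\asymp\lambda^{2/(\tau-3)}\qquad\text{as }\lambda\to\infty .$$

## 2. Important examples

### 2.1 Power-law degrees

Let $D\ge1$ be integer-valued, with $\bar F(x)=\mathbb P(D>x)$ regularly varying of index $-(\tau-1)$ and $\mathbb E[D(D-1)]>\mathbb E[D]$. Take $a_n=\bar F^{-1}(1/n)$ and $d_i=\bar F^{-1}(i/(n+1))$, increasing $d_1$ by one if parity requires it. Then $\theta_i=i^{-\alpha}$ and the moments converge. Potter's bounds [4, Theorem 1.5.6] give, for each $\delta>0$,
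$$c\,i^{-\alpha-\delta}\le d_i/a_n\le C\,i^{-\alpha+\delta}\qquad(i\le n).$$
Since $2\alpha<1<3\alpha$, Assumption 1(3) follows.

Ordered i.i.d. copies of $D$ can be realized as $d_i=\bar F^{-1}(\Gamma_i/\Gamma_{n+1})$, where $(\Gamma_i)$ is a unit-rate Poisson process. Since $\Gamma_i/i\to1$, the same bounds hold almost surely with random constants, and $\theta_i=\Gamma_i^{-\alpha}$. All three theorems then apply conditionally on the degrees.

### 2.2 Censored community detection

Take $J=\pm1$ and $m=1$. Each edge reports whether its endpoints lie in the same community, with error probability $(1+e^{2\beta})^{-1}$. On Erdős–Rényi graphs, the Kesten–Stigum condition is known to give the detection threshold [16, 18].

Assumption 1(4) places the heavy-tailed model at the corresponding point. By Theorem 2, the optimal probability of deciding whether hubs $i$ and $i'$ share a community converges to $\frac12+\frac12\mathbf E|\langle\sigma_i\sigma_{i'}\rangle|$, computed for $\mathcal G$. These limits are not all $\frac12$, since that would force $Q=0$.

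## 3. Discussion

**Assumptions.** Parts 1 and 2 of Assumption 1 follow [7]. Part 3 adds polynomial rates to the conditions used there. We need $p<1$ because the half-edges of deleted edges serve as a reservoir in the cavity argument.

**Universality.** Percolation is formally the planted model at $\beta=\infty$, where the overlap is the sum of the component sizes with random signs. There $\varrho_4=\varrho_2$. At finite $\beta$ we have $\varrho_4<\varrho_2$, so overlaps of four or more replicas remain subcritical. This is why the effective couplings between hubs are Gaussian for every law of $J$.

**Open problems.** We have no closed description of $\mathcal G$ comparable to the thinned Lévy process of [3, 7]. Theorem 3(c) should hold without the average over $x$. We also leave open the case $p=1$ and joint convergence at several values of $\lambda$.

**Overview of the proofs.** The main step is Proposition 7. It replaces all but the first $M$ vertices by Gaussian couplings, with an error governed by $\sum_{v>M}w_v^3$. Because $\boldsymbol w\in\ell^3$, this error is small enough to absorb crude overlap bounds. To obtain those bounds, we add a configuration of tiny prior mass in which every spin is zero. This bounds $Z$ from below, and we show afterwards that the added configuration has negligible Gibbs mass. Applying Proposition 7 to one graph with two values of $M$ shows that the hub models form a Cauchy sequence.

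Several ingredients come from earlier work. The cavity and interpolation methods are standard [19], and their combination with Stein's method appears in [5]. Removing finitely many hubs to reach a subcritical system is an idea used in [7]. Section 7 uses Guerra's replica-symmetric interpolation [11] and its planted version [15].

## 4. Perturbation formulas and bounds for the hub model

For $k\ge1$, set $\kappa_k(S)=\binom{m-k}{N}$ if $S\setminus\{1,\dots,k\}=\{k+1,\dots,k+N\}$ for some $N\ge0$, and $\kappa_k(S)=0$ otherwise. Note that $\sum_{|S|=2}\kappa_k(S)=\binom m2=0$.

**Lemma 4.** *Let $f$ be a function of $k$ replicas of a finite system.*

*(a) Multiply the Boltzmann weight by $1+t\chi(\sigma)$, where $|\chi|\le1$ and $t$ is an independent copy of $t_e$. On average over $t$, the quantity $Z^m\langle f\rangle$ changes by*
$$Z^m\sum_{|S|\in\{2,4,\dots\}}\kappa_k(S)\,\varrho_{|S|}\Big\langle f\prod_{l\in S}\chi(\sigma^l)\Big\rangle .$$
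*Moreover, $\sum_S|\kappa_k(S)|\varrho_{|S|}\le\mathbb Ee^{2k\beta|J|}$.*

*(b) Suppose that the weight has an independent factor $e^{H_z(\sigma)-C_z(\sigma,\sigma)/2}$, where $H_z$ is centered Gaussian with covariance $C_z$. Then*
$$\partial_z\mathbf E[f]=\sum_{l<l'}\kappa_k(\{l,l'\})\,\mathbf E\big[f\,\partial_zC_z(\sigma^l,\sigma^{l'})\big],\qquad \partial_z\mathbf E[\log Z]=(m-\tfrac12)\,\mathbf E\big[\partial_zC_z(\sigma^1,\sigma^2)\big].$$

*Proof.* For (a), expand $\langle f\prod_{l\le k}(1+t\chi(\sigma^l))\rangle(1+t\langle\chi\rangle)^{m-k}$ in $t$, and write the powers of $\langle\chi\rangle$ using new replicas. Odd powers have mean zero. Also,
$$\sum_S|\kappa_k(S)||t|^{|S|}\le\Big(\frac{1+|t|}{1-|t|}\Big)^k=e^{2k\beta|J|}.$$
Part (b) is Gaussian integration by parts. ∎

For the hub model, let $\Phi(\lambda)=(2m-1)\mathbf E[\log Z]$. Lemma 4(b) gives
$$\Phi(\lambda)=\frac14\int_{-\infty}^\lambda\mathbf E_x[u^2]\,dx. \tag{4.1}$$
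In the next two lemmas, $K\in\{0,\dots,M\}$ is any index with $G:=V_K-\lambda\ge1$. Put $V=V_M-V_K=\Lambda-G$.

**Lemma 5.** *In the hub model,*
$$\mathbf E[u^2]\le\frac2G+\frac{W_K^2}{G^2},\qquad 0\le4\Phi(\lambda)\le2\log\Lambda+\frac{W_K^2}G .$$
*The first bound remains valid, with the same right side, if weights are decreased while $\Lambda$ is kept fixed.*

*Proof.* Take covariance $Th^2/2$ with $T\le1/\Lambda$. Let $U$ be the supremum of $\mathbf E[h^2]$ over all weights $\boldsymbol w'\le\boldsymbol w$.

Fix such weights and an index $i$. Let $h'_S$ be $h_S$ without its $i$th term, and put $Y_S=\sigma_i^Sh'_S$. Replace $w_i'$ by $zw_i'$, with $z\in[0,1]$. Then $\mathbf E[Y_{12}]=0$ at $z=0$, and Lemma 4(b) gives
$$\partial_z\mathbf E[Y_{12}]=Tw_i'\,\mathbf E\Big[Y_{12}^2+2(m-2)Y_{12}Y_{13}+\tbinom{m-2}2Y_{12}Y_{34}\Big].$$
By Jensen's inequality, $\langle Y_{12}Y_{13}\rangle\ge\langle Y_{12}\rangle^2=\langle Y_{12}Y_{34}\rangle$. Hence the last two terms have a non-positive total contribution. Also $\langle Y_{12}^2\rangle\le\langle h^2\rangle$, because $\langle h^2\rangle$ is the sum of the non-negative terms $w'_jw'_{j'}\langle\sigma_j\sigma_{j'}\rangle^2$. Therefore $\mathbf E[\sigma_i^{12}h]\le w_i(1+TU)$.

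Use this for $i>K$, and Cauchy–Schwarz for $i\le K$. We obtain $U\le W_K\sqrt U+V(1+TU)$, and so
$$U\le\frac{2V}{1-TV}+\frac{W_K^2}{(1-TV)^2}.$$
Taking $T=1/\Lambda$ gives the first bound. Integrating over $T\in[0,1/\Lambda]$ gives the second. ∎

**Lemma 6.** *Let $u=\Lambda^{-1}\sum_{i\le M}w_i\eta_i$, where the $\eta_i$ are independent uniform signs. Then*
$$\mathbb E\exp(\Lambda u^2/2+Gu^2/4)\le\sqrt{8\Lambda}\,\exp(4W_K^2/G).$$

*Proof.* Let $X=\sum_{K<i\le M}w_i\eta_i$ and $g=G/\Lambda\le1$. Then $(\Lambda u)^2\le(1+g/4)X^2+(1+4/g)W_K^2$. Since $X$ is sub-Gaussian with parameter $V$, we have $\mathbb Ee^{cX^2/2}\le(1-cV)^{-1/2}$ for $0\le cV<1$. Here $cV=(1+g/2)(1+g/4)(1-g)\le1-g/8$, and the claim follows. ∎

## 5. Comparison with the hub model

A *test function of level $K$* is a function $F$ of the first $K$ spins of $k$ replicas and of a real array indexed by the pairs of replicas. We require that $|F|\le1$ and that $F$ is 1-Lipschitz in each entry of the array. Write $\mathbf E^{\mathrm{hub}}_MF$ for $\mathbf E[F(\sigma,(u_{ll'}))]$ in the hub model.

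The statement below is non-asymptotic. Take degrees $d_v\ge1$ with sum $\ell$, a number $a>0$, and integers $M$ and $j_*$. Form a graph from a uniformly chosen set of $j_*$ disjoint pairs of half-edges. Define
$$p=\frac{2j_*}\ell,\qquad w_v=\frac{d_v}a,\qquad \nu_*=\frac1\ell\sum_{v>M}d_v(d_v-1),\qquad R_{ll'}=\frac a\ell\sum_v\sigma_v^l\sigma_v^{l'},$$
$$\Lambda=\frac\ell{a^2}\Big(\frac1{\varrho p}-\nu_*\Big),\qquad\lambda=V_M-\Lambda. \tag{5.1}$$

**Proposition 7.** *Suppose that*

- *$\gamma\le p\le1-\gamma$, $\ \ell^{1/3}\le a\le\ell^{1/2-\gamma}$ and $\ell^{\gamma/100}\le M\le\ell^{\gamma/10}$;*
- *$(w_i)_{i\le M}$ is $(\gamma,A)$-regular, $\sum_{v>M}w_v^3\le AM^{-\gamma}$ and $|\lambda|\le AM^{\gamma^3}$.*

*Then, for $M\ge M_0$ and every test function of level $M$,*
$$\big|\mathbf E[F(\sigma,(R_{ll'}))]-\mathbf E_M^{\mathrm{hub}}F\big|\le CM^{-\gamma/4}.$$
*The constants $C$ and $M_0$ depend only on $\gamma$, $A$, $k$, the law of $J$ and a compact subset of $(0,\infty)$ containing $\beta$.*

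Constants in $O(\cdot)$ and $\lesssim$ have the same dependence, and $M$ is large throughout. Set $L=M^{\gamma/2}$, so that $e^{-L}$ is smaller than any power of $1/\ell$. The hypotheses imply
$$a\ge M^{60},\quad \frac{a^2}\ell\le M^{-20},\quad M^\gamma\lesssim\Lambda\lesssim M,\quad d_v\lesssim a,\quad \sum_{v>M}d_v^2\lesssim\ell,\quad\sum_{v>M}d_v^3\lesssim a^3M^{-\gamma}.$$

### 5.1 The interpolating systems

Call the vertices $1,\dots,M$ hubs. We define a system with parameters $(j,s,T)$ as follows.

- Choose $j\le j_*$ disjoint pairs of half-edges uniformly. The other $P=\ell-2j\ge\gamma\ell$ half-edges are *free*.
- Each half-edge of a hub is *on* independently with probability $s$, and all other half-edges are on. A non-loop edge contributes its factor $1+t_e\sigma_u\sigma_v$ only if both its halves are on.
- The hubs carry a Gaussian factor as in the hub model, with covariance $Th^2/2$, normalized as in Lemma 4(b).
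- The prior gives mass $1-e^{-L}$ to the uniform measure on signs, and mass $e^{-L}$ to the configuration $\sigma\equiv0$.

The zero configuration has Boltzmann weight one, so $Z\ge e^{-L}$. Given the pairs and the on/off marks, $Z$ has mean one.

For a half-edge $x$ at $v$, let $\varsigma_x=\sigma_v$ if $x$ is on, and $\varsigma_x=0$ otherwise. Define
$$r_S=\frac1P\sum_{x\text{ free}}\varsigma_x^S,\qquad q_S=\varrho pa\,r_S .$$
For any integer $N\ge1$, $\langle r_S^N\rangle$ is an average of terms $\langle\varsigma_{x_1}\cdots\varsigma_{x_N}\rangle^{|S|}$. Thus
$$\langle r_S^{N}\rangle\text{ is non-increasing along }|S|=2,4,\dots \tag{5.2}$$
The same holds for the average over any other set of half-edges.

Put $p_j=\max(2j/\ell,p/2)$ and $\delta_j=1-\varrho p_j\nu_*$. By (5.1), $1\ge\delta_j\ge\delta_{j_*}=\varrho pa^2\Lambda/\ell\ge a^2/\ell$. We use two types of system, each with its own scale $\bar r$:

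- **Type I:** $j=j_*$, $s\in[0,1]$, $T=(1-s^2)/\Lambda$, and $\bar r=C_0\sqrt L/a$.
- **Type II:** $j\le j_*$, $s=T=0$, and $\bar r=C_0\sqrt{L/(\ell\delta_j)}$.

Here $C_0$ is a large constant. In both cases $\ell^{-1/2}\le\bar r\lesssim\sqrt L/a$.

### 5.2 A priori bounds

**Lemma 8.** *In both types, $\mathbf P(|r_{12}|>\bar r)\le e^{-L}$. In type I, also $\mathbf P(|u|>C_0\sqrt L)\le e^{-L}$. These bounds persist if any fixed set of half-edges at one vertex is switched off.*

*Proof.* Let $B$ be the union of the bad events. It can only occur if both replicas are non-zero. Let $d_i'$ be the number of half-edges of hub $i$ that are on. By Hoeffding's inequality,
$$\sum_{i\le M}|d_i'-sd_i|\lesssim a \tag{5.3}$$
outside probability $e^{-2L}$. Condition on marks satisfying (5.3). Since $Z\ge e^{-L}$, it suffices to prove that $\mathbb E[Z^2\langle\mathbb 1_B\rangle]\le e^{-4L}$.

Put $\eta_v=\sigma_v^1\sigma_v^2$. Label each half-edge that is on by the $\eta_v$ of its vertex, and each other half-edge by an independent uniform sign. Averaging over the couplings gives
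$$\mathbb E[Z^2\langle\mathbb 1_B\rangle]\le\mathbb E\Big[e^{Th^2/2}\,\mathbb 1_B\prod_{\text{pairs }xy}(1+\varrho\,\eta_x\eta_y)\Big],$$
where the $\eta_v$ are now uniform signs. The mean label $\hat r$ of the free half-edges differs from $r_{12}$ by $O(Ma/\ell)$, which is at most $\bar r/4$. We enlarge $B$ to $\hat B$ by replacing its condition on $r_{12}$ with $|\hat r|>3\bar r/4$.

List the half-edges in uniformly random order, and pair the first $2j$ consecutively. Given the labels, their sequence $\omega$ is uniform among sign sequences with the same mean $z$. Each such sequence has probability at most $(\ell+1)2^{-\ell}\prod_x(1+z\omega_x)$. Let $\varrho'=\varrho p_j$, and choose $\xi\in[-1,1]$ with $z=(1+\varrho')\xi/(1+\varrho'\xi^2)$. Then
$$1+z\omega_x=\frac{(1+\xi\omega_x)(1+\varrho'\xi\omega_x)}{1+\varrho'\xi^2},\qquad \prod_x(1+\varrho'\xi\omega_x)=\prod_x(1+\varrho'\xi\eta_x).$$

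Sum over the $\ell+1$ values of $z$, and drop the constraints on the means of $\omega$ and $\eta$. The average over $\omega$ gives a factor $(1+\varrho\xi^2)^j\le(1+\varrho'\xi^2)^{\ell/2}$. It leaves the free labels i.i.d. with mean $\xi$; call this law $\mathbb P_\xi$. Since $\mathbb E(1+\varrho'\xi\eta_v)^d$ is non-decreasing in $d$, we obtain
$$\mathbb E[Z^2\langle\mathbb 1_B\rangle]\le(\ell+1)\sum_\xi\mathbb E_\eta\Big[\exp\Big(-\mathcal E(\xi)+\varrho'\xi\sum_{i\le M}d_i'\eta_i+\frac{Th^2}2\Big)\mathbb P_\xi(\hat B)\Big], \tag{5.4}$$
where
$$\mathcal E(\xi)=\frac\ell2\log(1+\varrho'\xi^2)-\sum_{v>M}\log\frac{(1+\varrho'\xi)^{d_v}+(1-\varrho'\xi)^{d_v}}2 .$$

For $\xi\ge0$, let $\phi(x)=x/(1+\varrho'\xi x)$ and $x_v=\tanh((d_v-1)\operatorname{artanh}(\varrho'\xi))$. Note that $x_v\le(d_v-1)\varrho'\xi$. The function $\phi$ is increasing and concave, with $\phi(0)=0$. Hence
$$\frac{\mathcal E'(\xi)}{\varrho'\ell}=\phi(\xi)-\sum_{v>M}\frac{d_v}\ell\phi(x_v)\ge\phi(\xi)-\phi((1-\delta_j)\xi)\ge\frac{\delta_j\xi}{(1+\varrho'\xi^2)^2}.$$
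As $\mathcal E$ is even, this gives
$$\mathcal E(\xi)\ge\frac{\varrho'\ell\delta_j\xi^2}{2(1+\xi^2)}. \tag{5.5}$$
Hoeffding's inequality also gives
$$\mathbb P_\xi(|\hat r|>3\bar r/4)\le2e^{-cC_0^2L}\qquad\text{for }|\xi|\le\bar r/2. \tag{5.6}$$
In type II the hub terms in (5.4) vanish, and (5.5) and (5.6) finish the proof.

In type I, put $y=\varrho pa\xi$. By (5.3) and (5.5), the exponent in (5.4) is at most
$$-\frac{\Lambda y^2}{2(1+\xi^2)}+s\Lambda yu+C|y|+\frac{(1-s^2)\Lambda u^2}2 .$$
If $|y|>M^2$, this is below $-M^4/8$, because $|\Lambda u|\lesssim M$. If $|y|\le M^2$, then $\Lambda y^2\xi^2\le1$, and completing the square bounds the exponent by
$$C'-\frac{(y-su)^2}4-\frac{u^2}8+\Big(\frac{\Lambda u^2}2+\frac{u^2}4\Big).$$

Apply Lemma 6 with the least $K$ such that $V_K\ge\lambda+1$. By (1.1), $W_K^2\lesssim M^{2\gamma^2}=o(L)$, so the exponential of the last bracket has mean $e^{o(L)}$. Put $C_1=\varrho pC_0/4$. If $|u|>C_1\sqrt L$ or $|y|>2C_1\sqrt L$, the negative terms give a factor $e^{-C_1^2L/8}$. Otherwise $|u|\le C_0\sqrt L$ and $|\xi|\le\bar r/2$, so (5.6) applies. Taking $C_0$ large completes the proof. ∎

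By (5.2) and Markov's inequality with $N=2\lceil\sqrt L\rceil$, the probability $\mathbf P(|r_{1234}|>2\bar r)$ is also smaller than any power of $1/\ell$. We use these tail bounds below to truncate overlaps.

### 5.3 A linear equation for the overlaps

Fix $v>M$. Let $P_v$ count its free half-edges, and $D_v$ its non-loop edges. Let $\mathcal A_v$ be the $\sigma$-field generated by the marks, the Gaussians, the edges not at $v$ with their couplings, and the knowledge of which half-edges of $v$ are free or in loops.

Let $\mathcal H_v$ be the set of half-edges that are neither at $v$ nor in one of those other edges. Given $\mathcal A_v$, the far ends of the $D_v$ edges are a uniform sample without replacement from $\mathcal H_v$. Let $\tilde r_S$ be the average of $\varsigma_x^S$ over $\mathcal H_v$. It is $\mathcal A_v$-measurable, it does not involve $\sigma_v$, and $|\tilde r_S-r_S|\lesssim d_v/\ell\lesssim\bar r$.

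**Lemma 9.** *Let $f$ be an $\mathcal A_v$-measurable function of $k$ replicas, with $|f|\le1$, that does not involve the spins at $v$. For non-empty $S\subset\{1,\dots,k\}$ of even size,*
$$\big|\mathbf E\big[f\,(\sigma_v^S-\varrho_{|S|}D_vr_S)\big]\big|\lesssim d_v^2\bar r^2 .$$

*Proof.* Number the half-edges of $v$. Let $\mathbf E_i$ refer to the system in which those after the $i$th are switched off. Let $I_i$ indicate that the $i$th lies in a non-loop edge. For $\mathcal A_v$-measurable $g$, Lemma 4(a) gives
$$\mathbf E_i[g]-\mathbf E_{i-1}[g]=\sum_{S'}\kappa(S')\varrho_{|S'|}\,\mathbf E_{i-1}\big[I_i\,g\,\sigma_v^{S'}r^{(i)}_{S'}\big]. \tag{5.7}$$
Here $\kappa$ corresponds to the number of replicas in $g$, and $r^{(i)}_{S'}=\tilde r_{S'}+O(d_v/\ell)$ is the average over the part of $\mathcal H_v$ not used in earlier steps.

Suppose that $|g|\le1$ and $|S'|\ge2$ is even, and that $g\tilde r_{S'}$ involves boundedly many replicas. We record two facts.

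1. The quantity $\mathbf E_i[g\tilde r_{S'}]$ varies by $O(d_v\bar r^2)$ over $0\le i\le d_v$. Indeed, each step costs $O(\bar r^2)$ by (5.7), Cauchy–Schwarz, (5.2) and Lemma 8.
2. If $g$ is odd in $\sigma_v^l$ for some $l$, this quantity vanishes at $i=0$. It is then $O(d_v\bar r^2)$ for all $i$.

Now apply (5.7) to $g=f\sigma_v^S$. Replacing $r^{(i)}$ by $\tilde r$ costs $O(d_v/\ell)=O(d_v\bar r^2)$.

If $S'\not\subset\{1,\dots,k+1\}$, the corresponding term in Lemma 4(a) contains the factor $\langle\chi\rangle^2$. These terms together are therefore $O(\mathbf E_{i-1}[I_i\sigma_v^{12}r^{(i)}_{12}])$, which is $O(d_v\bar r^2)$ by fact 2. The other terms with $S'\ne S$ are $O(d_v\bar r^2)$, again by fact 2. By fact 1, the term $S'=S$ equals $\varrho_{|S|}\mathbf E[I_ifr_S]+O(d_v\bar r^2)$. Summing over $i$ proves the lemma. ∎

**Lemma 10.** *Let $|S|\in\{2,4\}$. Let $f$ be a function of the hub spins of $k$ replicas and of $r_S$. Suppose that $|f|\le1$ and that $f$ is $\zeta$-Lipschitz in $r_S$, with $\zeta\le\ell\bar r$. Then*
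$$\Big|\mathbf E\Big[f\Big(\big(1-\varrho_{|S|}\tfrac{2j}\ell\nu_*\big)r_S-\frac{sa}\ell h_S\Big)\Big]\Big|\lesssim\frac{aLM^{-\gamma}+\zeta}\ell .$$

*Proof.* Let $P_i'$ count the free half-edges of hub $i$ that are on. Then
$$r_S=\frac1P\sum_{i\le M}P_i'\sigma_i^S+\frac1P\sum_{v>M}P_v\sigma_v^S .$$
The variable $P_i'$ has mean $sd_iP/\ell$ and variance $O(d_i)$. The first term is therefore $(sa/\ell)h_S$, up to an $L^1$ error $O(M\sqrt a/\ell)$.

For the $v$th summand of the second term, replace $r_S$ by $\tilde r_S$ inside $f$, apply Lemma 9 to $fP_v/d_v$, and undo the replacement. This turns the second term into $\varrho_{|S|}Xr_S$, where $X=P^{-1}\sum_{v>M}P_vD_v$. The error is at most a constant times
$$\sum_{v>M}\frac{d_v}\ell\Big(d_v^2\bar r^2+\frac{\zeta d_v}\ell(1+d_v\bar r)\Big)\lesssim\frac{aLM^{-\gamma}+\zeta}\ell .$$

It remains to replace $X$ by $(2j/\ell)\nu_*$. Counting ordered pairs of half-edges at $v$ gives
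$$\mathbb E[P_vD_v]=d_v(d_v-1)\,\frac P\ell\,\frac{2j}\ell\,\big(1+O(d_v/\ell)\big).$$
Hence $\mathbb EX=(2j/\ell)\nu_*+O(a^3/\ell^2)$.

The random transposition walk on $\ell$ symbols has spectral gap $2/\ell$ [8]. So the variance of a function of a uniform ordering is at most $\ell/4$ times its mean square change under a random transposition. A transposition affects at most four half-edges, each uniformly distributed. An affected half-edge at $v>M$ changes $PX$ by $O(d_v)$. Thus $\operatorname{Var}(PX)\lesssim\sum_{v>M}d_v^3\lesssim a^3$.

The replacement therefore costs $O(\bar ra^{3/2}/\ell)$. Both this error and $M\sqrt a/\ell$ are smaller than the claimed bound. ∎

Let $[x]$ denote $x$ truncated to $[-1,1]$. We need three consequences of Lemma 10. In type II, the choice $f=[r_{12}/\bar r]$ gives
$$\mathbf E[r_{12}^2]\lesssim\frac{1+L^{3/2}M^{-\gamma}}{\ell\delta_j}\lesssim\frac1{\ell\delta_j}. \tag{5.8}$$
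In type I we have $1-\varrho_4p\nu_*\ge1-\varrho_4/\varrho>0$, so the choice $f=[r_{1234}/(2\bar r)]$ gives
$$\mathbf E[r_{1234}^2]\lesssim M^2/\ell . \tag{5.9}$$
Finally, in type I with $|S|=2$, multiplication by $\ell/a$ gives
$$\big|\mathbf E[f(\Lambda q_S-sh_S)]\big|\lesssim LM^{-\gamma}+\zeta/a. \tag{5.10}$$

### 5.4 Proof of Proposition 7

**Step 1: interpolation.** Let $\mathbf E_s$ refer to the type I system. We claim that every function $f$ of the hub spins of $k$ replicas with $|f|\le1$ satisfies
$$|\mathbf E_1[f]-\mathbf E_0[f]|\lesssim M^{-\gamma/4}. \tag{5.11}$$

By Lemma 4(b), the Gaussian factor contributes $-(s/\Lambda)\sum_{|S|=2}\kappa_k(S)\mathbf E_s[fh_S^2]$ to $\partial_s\mathbf E_s[f]$. By Russo's formula, the marks contribute $\sum_x(\mathbf E_s^{x,\mathrm{on}}[f]-\mathbf E_s^{x,\mathrm{off}}[f])$. The sum runs over the $O(Ma)$ hub half-edges, and the superscript fixes the mark of $x$.

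Let $x$ be at hub $i$, and let $I_x$ indicate that $x$ is paired. Given that it is, and given the other pairs, its partner is uniform among the $P+1$ remaining half-edges. Lemma 4(a) yields
$$\mathbf E_s^{x,\mathrm{on}}[f]-\mathbf E_s^{x,\mathrm{off}}[f]=\sum_S\kappa_k(S)\varrho_{|S|}\,\mathbf E_s^{x,\mathrm{off}}[I_xf\sigma_i^Sr_S]+O(a/\ell).$$

On non-negative functions, $\mathbf E_s^{x,\mathrm{off}}\le\mathbf E_s/(1-s)$. By (5.2) and (5.9), the terms with $|S|\ge4$ total $O(M/\sqrt{\ell(1-s)})$.

For $|S|=2$, we may replace $\mathbf E_s^{x,\mathrm{off}}$ by $\mathbf E_s$ at cost $O(\bar r^2)$. To see this, replace $r_S$ by the average over the $P+1$ half-edges, which costs $O(1/\ell)$, and argue as for one step in fact 1.

The sum of $I_x$ over the half-edges of $i$ has mean $pd_i$ and variance $O(d_i)$, and $\varrho pd_ir_S=w_iq_S$. Summing over $x$, we conclude that
$$\partial_s\mathbf E_s[f]=\sum_{|S|=2}\kappa_k(S)\,\mathbf E_s\big[fu_S(\Lambda q_S-sh_S)\big]+O\big(M^{-1}(1-s)^{-1/2}\big).$$
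By Lemma 8, we may truncate $u_S$ at $C_0\sqrt L$. Then (5.10), with $\zeta=0$, bounds the sum by $O(L^{3/2}M^{-\gamma})=O(M^{-\gamma/4})$. Integrating in $s$ proves (5.11).

**Step 2: the zero configuration is negligible.** We show that
$$\mathbf P_s(\sigma^1\equiv0)\lesssim M^{-\gamma/4}\qquad\text{for }s\in\{0,1\}. \tag{5.12}$$
For $m=1$, this probability equals $e^{-L}$. Let $m=0$. The event is determined by the hub spins, so by (5.11) it suffices to treat $s=0$.

At $s=0$ we have $Z=(1-e^{-L})Z'Z''+e^{-L}$, where $Z'$ is the partition function of the hub model and $Z''$ that of the other vertices. Lemma 5, with $K$ as in Lemma 8, gives $-\mathbb E\log Z'\lesssim M^{2\gamma^2}$.

Let $Z_j$ be the partition function of the type II system, so that $Z_0=1$ and $Z_{j_*}=(1-e^{-L})Z''+e^{-L}$. Pairing two uniform free half-edges $x,y$ at different vertices changes $\log Z_j$, on average over $t$, by
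$$\tfrac12\,\mathbb E_t\log\big(1-t^2\langle\varsigma_x\varsigma_y\rangle^2\big)\ge\tfrac12\langle\varsigma_x\varsigma_y\rangle^2\,\mathbb E\log(1-t^2).$$
The average of $\langle\varsigma_x\varsigma_y\rangle^2$ over $x\ne y$ is at most $2\langle r_{12}^2\rangle$. Using (5.8) and $\delta_j\ge1-p_j/p$, we get
$$-\mathbb E\log Z_{j_*}\lesssim\sum_{j<j_*}\frac1{\ell\delta_j}\lesssim\log\ell .$$

Both $Z'$ and $Z_{j_*}$ have mean one, so the positive parts of their logarithms have mean at most one. By Markov's inequality, $Z'Z''\ge e^{-L/2}$ outside probability $O(M^{2\gamma^2}/L)=O(M^{-\gamma/4})$. On this event, the zero configuration has Gibbs mass at most $2e^{-L/2}$. This proves (5.12).

**Step 3: identification of the overlap.** Let $s=1$. Applying (5.10) to $f=[q-u]$ gives $\mathbf E[(q-u)f]\lesssim1/\Lambda$. Hence
$$\mathbf E\min(1,|q-u|)\lesssim M^{-\gamma/2}. \tag{5.13}$$

Next take $f=[R-q]$. Removing the $v$th term from $R$ and replacing $r$ by $\tilde r$ changes $f$ by $O(ad_v/\ell)$. Lemma 9 therefore gives
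$$\Big|\mathbf E\Big[f\,\frac a\ell\sum_{v>M}(\sigma_v^{12}-\varrho D_vr_{12})\Big]\Big|\lesssim\frac a\ell\sum_{v>M}\Big(d_v^2\bar r^2+\frac{ad_v}\ell(1+d_v\bar r)\Big)\lesssim M^{-2}.$$
The hubs contribute $O(Ma/\ell)$ to $R$. The non-negative variable $2j_*-\sum_{v>M}D_v$ counts paired half-edges at hubs or in loops, so it has mean $O(Ma)$. Together with Lemma 8, these bounds give $\mathbf E[(R-q)f]\lesssim M^{-2}$. Hence
$$\mathbf E\min(1,|R-q|)\lesssim M^{-1}. \tag{5.14}$$

**Conclusion.** By (5.13) and (5.14), we may replace $(R_{ll'})$ by $(u_{ll'})$ in $\mathbf E_1[F]$. The result is a function of the hub spins, so (5.11) lets us pass to $s=0$.

At both endpoints, deleting the zero configuration changes the average of $F$ by $O(M^{-\gamma/4})$. This follows from (5.12), since the density $Z^m$ changes by at most $2e^{-L}$ in $L^1$. After deletion, $s=1$ is the model on the graph. At $s=0$, the hubs follow the hub model independently of the other vertices. ∎

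## 6. Construction of the limit and convergence

**Proposition 11.** *Let $(w_i)_{i\le M}$ be $(\gamma,A)$-regular, $K_0\le K\le M$ and $|\lambda|\le AK^{\gamma^3}$. Every test function of level $K$ satisfies*
$$|\mathbf E_M^{\mathrm{hub}}F-\mathbf E_K^{\mathrm{hub}}F|\le CK^{-\gamma/4},$$
*where $C$ and $K_0$ depend only on $\gamma$, $A$ and $k$.*

*Proof.* First suppose that $M\le K^2$. We construct one graph that is close to both hub models. Let $a=M^{10/\gamma}$, give hub $i\le M$ degree $\lfloor aw_i\rfloor+1$, and add $\lceil a^{5/2}\rceil$ vertices of degree five. Take $t_e=\pm2^{-1/2}$.

Choose $j_*$ so that $\Lambda$ in (5.1) equals $V_M-\lambda+O(a^{-2})$. This is possible with $p=\frac12+o(1)$, since $\nu_*\to4$, $M=o(\ell/a^2)$, and a unit change of $j_*$ changes $\Lambda$ by $O(a^{-2})$. If we regard only the first $K$ vertices as hubs, then (5.1) gives $\Lambda=V_K-\lambda+O(M/a)$.

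Since $\ell\asymp a^{5/2}$, Proposition 7 applies to both choices of hubs, with $2A$ in place of $A$. Rounding changes the Gaussian covariances and the overlaps of the two hub models by $O(M^3/a)$. This is negligible by Lemma 4(b). The claim follows for $M\le K^2$.

For general $M$, sum these errors along $K,K^2,K^4,\dots,M$. ∎

*Proof of Theorem 1.* Apply Proposition 11 to functions of the spins alone. It shows that all joint moments of the $\mathcal G_M$-masses of cylinder sets converge. The space of probability measures on $\{\pm1\}^{\mathbb N}$ is compact, so $\mathcal G_M$ converges in distribution.

Let $u^{(K)}=h^{(K)}/(V_K-\lambda)$. The function $F(\sigma,q)=\min(1,|q-u^{(K)}|)$ is a test function of level $K$, and $\mathbf E_K^{\mathrm{hub}}F=0$. Hence, under $\mathcal G_M$,
$$\mathbf E\min\big(1,|u^{(M)}-u^{(K)}|\big)\lesssim K^{-\gamma/4}\qquad\text{uniformly in }M\ge K. \tag{6.1}$$
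Use (6.1) for two values of $K$ and let $M\to\infty$. It follows that $(u^{(K)})$ is Cauchy in probability under $\mathcal G$. Since $V_K\to\infty$, its limit is also the limit of $h^{(K)}/V_K$. ∎

The bound (6.1) further shows that, for every test function,
$$\mathbf E_M^{\mathrm{hub}}F\longrightarrow\mathbf E[F(\sigma,(Q_{ll'}))]. \tag{6.2}$$

*Proof of Theorem 2.* Condition on the number $j_*$ of retained edges. They form a uniform set of $j_*$ disjoint pairs, and $2j_*/\ell_n=p_n+O_{\mathbb P}(n^{-1/2})=p_n+o_{\mathbb P}(c_n^{-1})$.

Take $a=a_n\sqrt{\mu\nu}$. After decreasing $\gamma$ and increasing $A$, put $M=\lfloor\ell_n^{\gamma/10}\rfloor$. The parameter defined in (5.1) is
$$\lambda_n=\frac{\ell_n}{a^2}\Big(\nu_n-\frac{\ell_n}{2\varrho j_*}\Big)+\frac1{a^2}\sum_{i\le M}d_i .$$
Since $\ell_n/a^2\sim c_n/\nu$, Assumption 1(4) gives $\lambda_n\to\lambda$ in probability. The hypotheses of Proposition 7 therefore hold with high probability. Also, $a/\ell_n\sim\sqrt{\nu/\mu}\,b_n^{-1}$.

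Fix a test function $F$ and a large $K$. By Propositions 7 and 11, $\mathbf E[F(\sigma,(R_{ll'}))]$ is within $O(K^{-\gamma/4})+o(1)$ of the average of $F$ in the hub model with parameters $(d_i/a)_{i\le K}$ and $\lambda_n$. These parameters converge to $(w_i)_{i\le K}$ and $\lambda$, and the average is continuous in them. The sequence $\boldsymbol w$ is regular by Fatou's lemma. Let $n\to\infty$, then $K\to\infty$, and use (6.2).

The statement about random measures follows because a product of Gibbs averages is a single Gibbs average over disjoint sets of replicas. ∎

## 7. Properties of the limit

Let $U_\lambda$ be the infimum of $2/G+W_K^2/G^2$ over all $K$ with $G=V_K-\lambda\ge1$. Lemma 5 and (6.2) give $\mathbf E[Q^2]\le U_\lambda$.

**Lemma 12.** *For every $K\ge0$ and every bounded $g$ with two bounded continuous derivatives,*
$$\Big|\mathbf E\,g'(Q)-\mathbf E\big[\big((V_K-\lambda)Q-h^{(K)}\big)g(Q)\big]\Big|\le C\,U_\lambda\|g\|_\infty\sum_{i>K}w_i^3,$$
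*where $C$ is an absolute constant.*

*Proof.* Work in the hub model with $M$ large. Let $u'_S$ be $u_S$ without its $i$th term, and scale $w_i$ by $z\in[0,1]$. Lemma 4(b) gives
$$\partial_z\mathbf E[\sigma_i^{12}g(u')]=w_i\sum_{|S|=2}\kappa_2(S)\,\mathbf E[\sigma_i^{12}\sigma_i^S\,g(u')\,u'_S].$$
By Lemmas 4(b) and 5, each expectation on the right has derivative $O(w_iU_\lambda\|g\|_\infty)$ in $z$. It vanishes at $z=0$ unless $S=12$. So, at $z=1$,
$$\mathbf E[\sigma_i^{12}g(u')]=w_i\mathbf E[u'g(u')]+O(w_i^2U_\lambda\|g\|_\infty).$$
Since $u=u'+w_i\sigma_i^{12}/\Lambda$, Taylor's formula turns this into
$$\mathbf E[\sigma_i^{12}g(u)]=w_i\mathbf E[ug(u)]+\frac{w_i}\Lambda\mathbf E g'(u)+O(w_i^2U_\lambda\|g\|_\infty)+O_{g,\lambda}(w_i^2/\Lambda).$$
Multiply by $w_i$ and sum over $K<i\le M$. The left side becomes $\mathbf E[(\Lambda u-h^{(K)})g(u)]$, and $V_M-V_K=\Lambda-(V_K-\lambda)$. Now let $M\to\infty$, using (6.2) and the uniform bound on $\mathbf E[u^2]$. ∎

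*Proof of Theorem 3(a).* With $K=0$, Lemma 12 gives $|\mathbf Eg'(Q)|\le C_\lambda\|g\|_\infty$. Letting $g'$ approximate the indicator of an interval shows that $Q$ has a bounded density.

In particular, $Q\ne0$ almost surely. For uniform spins, $h^{(K)}/V_K\to0$ in probability, so $\mathcal G$ almost surely has no absolutely continuous part. Its mean is uniform because the law of $\mathcal G_M$ is invariant under flipping any one coordinate.

Suppose that $\lambda$ and $\lambda'$ give the same law. Subtract the two instances of Lemma 12 with $g=\tanh$, and let $K\to\infty$. This gives $(\lambda-\lambda')\mathbf E[Q\tanh Q]=0$, so $\lambda=\lambda'$. ∎

*Proof of Theorem 3(b).* For $\lambda\le-1$, the choice $K=0$ shows that $U_\lambda\le2/|\lambda|$. Thus $X=\sqrt{|\lambda|}\,Q$ is bounded in $L^2$, and Lemma 12 gives
$$\mathbf E[g'(X)-Xg(X)]=O(|\lambda|^{-3/2}).$$
Taking sines and cosines for $g$, we see that the characteristic function of any subsequential limit solves $\varphi'(y)=-y\varphi(y)$. The limit is therefore standard normal. ∎

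*Proof of Theorem 3(c).* Let $B=\lambda^{1/(\tau-3)}$, so that $\lambda B^2=B^{\tau-1}$. Let $K$ and $K'$ be the least indices with $V_K\ge2\lambda$ and $V_{K'}\ge2\lambda^2$. Then $W_K\asymp\lambda B$ and $W_{K'}\asymp\lambda^2B^2$. Lemma 5 gives $\mathbf E_x[Q^2]\lesssim B^2$ for all $x\le\lambda$, which is the upper bound.

For the lower bound, work in the hub model with $M=\lceil\lambda^N\rceil$. Fix $N$ so large that $K'\le M$, $\lambda\le M^{\gamma^3}$ and $B^4\le M^{\gamma/4}$. By (4.1) and Lemma 5,
$$\Phi(-1)\lesssim\log\lambda,\qquad\Phi(x)\lesssim\lambda B^2\quad\text{for }x\le\lambda. \tag{7.1}$$

We first bound $\Phi(\lambda)$ from below. For $y\ge1$, consider the covariance $zh^2/(2\Lambda)+(1-z)yh$. Lemma 4(b) gives
$$\partial_z\,(2m-1)\mathbf E[\log Z]=\frac\Lambda4\,\mathbf E\big[(u-y)^2-y^2\big]\ge-\frac{\Lambda y^2}4 .$$
At $z=0$, the spins are independent and feel Gaussian fields of variances $yw_i$. There $(2m-1)\mathbf E[\log Z]=\sum_i\psi(yw_i)$, where $\psi(v)$ is the same quantity for one spin in a field of variance $v$. We have $\psi(0)=0$ and $\psi'(v)=\frac12\mathbf E[\sigma^1\sigma^2]\ge0$, with $\psi'(v)=v/2+O(v^2)$ as $v\to0$. Hence $\psi(v)\ge v^2/4-C\min(v^2,v^3)$, and
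$$\Phi(\lambda)\ge\frac{\lambda y^2}4-C\sum_i\min(y^2w_i^2,y^3w_i^3)\ge\frac{\lambda y^2}4-C'y^{\tau-1}.$$
Take $y$ to be a small multiple of $B$. By (4.1), (7.1) and the bound $\mathbf E_x[u^2]\lesssim B^2$ on $[-1,0]$,
$$\int_0^\lambda\mathbf E_x[u^2]\,dx\gtrsim\lambda B^2. \tag{7.2}$$

It remains to truncate $u^2$. Fix $x\in[0,\lambda]$, and now let $\Lambda=V_M-x$. For any function $\phi(u)$, Jensen's inequality gives
$$\mathbf E[\phi+(2-m)\log Z]\le\log\mathbb E[Z^2\langle e^\phi\rangle]=\log\mathbb E_\eta\,e^{\Lambda u^2/2+\phi(u)} .$$
Choose $\phi=(G'u^2/4-4W_{K'}^2/G')^+$, where $G'=V_{K'}-x\ge\lambda^2$. Use $e^{(\cdot)^+}\le1+e^{(\cdot)}$, and apply Lemma 6 with $K$ to the first term and with $K'$ to the second. The right side is then $O(\lambda B^2)$, and (7.1) gives $\mathbf E[\phi]\lesssim\lambda B^2$. Thus, for a constant $C_2$,
$$\mathbf E_x(u^2-C_2B^4)^+\lesssim B^2/\lambda .$$

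So (7.2) also holds with $\min(u^2,C_2B^4)$ in place of $u^2$. By Proposition 11 and (6.2), the mean of this truncated function differs from $\mathbf E_x\min(Q^2,C_2B^4)$ by $O(B^4M^{-\gamma/4})=O(1)$, uniformly in $x\in[0,\lambda]$. The lower bound follows. ∎
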